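# On Short Reset Words and Positive Products for Matrices with at Most One Zero Column

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite automaton is called synchronizing if some word, called a reset word, sends all of its $n$ states to the same state. Černý's conjecture asserts that a reset word of length $(n-1)^2$ then exists, but the general upper bounds in the literature are cubic. In this paper we lower the exponent for all automata in which every letter is a permutation or merges a single pair of states. This class contains Černý's own examples.

We show that every synchronizing automaton in this class has a reset word of length $O(n^{20/7}\log^{1/7}n)$. No transitivity or idempotency is assumed of the letters. More generally, the same bound holds for the shortest positive-column product, when one exists, of an irreducible set of nonnegative matrices with no zero rows and at most one zero column each. The first half of the proof applies to every automaton. It reduces the problem of improving the exponent $3$ to that of changing, by a short word, the probability of a single small set of states. The second half solves the latter problem for our class by counting preimages.

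## 1 Introduction

Let $\mathcal M$ be a finite set of nonnegative $n\times n$ matrices. It is *primitive* if some product of its members is entrywise positive, and *column-primitive* if some product has a positive column. When each row of each matrix consists of a single $1$ and zeros, the matrices are the letters of a deterministic automaton, and a positive-column product is a reset word.

Blondel, Jungers and Olshevsky [3] connected these notions for the class $\mathcal P$ of matrices with no zero rows and no zero columns. They showed that any bound on reset words yields a bound on positive products in $\mathcal P$. They obtained a bound of $O(n^3)$ in this way and conjectured $O(n^2)$. For automata, the corresponding question is Černý's conjecture [4].

Every classical bound in this area has the same source. Two states can be merged by a word of length at most $\binom n2$, and this is done $n-1$ times. To lower the exponent, one has to perform almost all of these merges at a much smaller average cost.

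An automaton whose letters lie in $\mathcal P$ consists of permutations and, for $n\ge2$, cannot be synchronizing. The first class that contains both $\mathcal P$ and nontrivial synchronizing automata is therefore obtained by allowing one zero column per matrix. In this paper we lower the exponent for that class.

### 1.1 Our results

The *rank* of a letter is the size of its image. Our main results are the following.

1. In Section 2 we give a criterion, valid for every synchronizing automaton, for the existence of a subcubic reset word. Roughly, it suffices that the probability of every small set of states, under any distribution, can be changed by $1/(2n)$ using a word of length $n^{2-c}$. The change may go in either direction (Theorem 2 and Corollary 5).

2. In Section 3 we verify the criterion for irreducible column-primitive sets with no zero rows and at most one zero column per matrix. Every such set has a positive-column product of length $O(n^{20/7}\log^{1/7}n)$ (Theorem 11).

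3. We deduce that **every synchronizing automaton whose letters have rank at least $n-1$ has a reset word of length $O(n^{20/7}\log^{1/7}n)$** (Theorem 12).

All implied constants are absolute. In particular, they do not depend on the number of letters or matrices.

### 1.2 Implications of our results

First, the bound in item 3 applies to any automaton that can be synchronized using only its letters of rank at least $n-1$. Families with reset threshold $n^{3-o(1)}$, if they exist, must therefore rely on letters that perform several merges at once.

Second, item 2 gives the same bound for the shortest positive product of a primitive set in $\mathcal P$ (Corollary 13). For stochastic matrices, the powers of a positive-column product converge to a matrix of rank one. Item 2 thus also bounds the period of a switching signal that drives the system to consensus; see [5].

Finally, item 1 reduces a polynomial improvement for *all* automata to a statement about one set and one distribution (Conjecture 14). We do not prove that statement in general, and we do not reach the quadratic bounds conjectured in [3] and by Černý.

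### 1.3 Related work

For arbitrary automata, Pin [12] and Frankl [6] proved the bound $(n^3-n)/6$. Its leading coefficient was lowered by Szykuła [16] and Shitov [14]. The best coefficient we know in the literature is $0.111$, due to Wang and Dong [19], who also describe intermediate results of Hong and Gu. The survey [17] lists the surrounding open problems, and [8] develops the connection with primitive sets.

The closest earlier results concern letters of rank at least $n-1$ under additional hypotheses. Rystsov [13] proved a quadratic bound when the letters that are not permutations are idempotent. Zhu [20] proved the bound $2n^2-7n+7$ when the permutation letters generate a transitive group. Theorem 12 has a larger exponent, but needs neither hypothesis.

Several of our tools have antecedents. The potential in Section 2 is a variant of the synchronizing probability function of Jungers [10], used also by Gonze and Jungers [9]. We replace the largest mass of a state by a sum of convex functions of all the masses. Weighted preimages appear in the work of Friedman [7], Kari [11], and Berlinkov and Szykuła [2]. Those arguments require the weight to increase, whereas ours only requires it to change by a definite amount. Sets differing in a single state play a role in Trahtman's proof of the road coloring theorem [18]. Lemma 3 rests on a standard trace bound for the rank; see Alon [1].

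## 2 The general case

In this section the automaton is arbitrary. Its state set is $Q=\{1,\dots,n\}$, and its letters are maps from $Q$ to $Q$ acting on the right. For a word $w$ and a set $F\subseteq Q$ we write
$$Fw=\{xw: x\in F\},\qquad w^{-1}F=\{x: xw\in F\}.$$
Thus $(vw)^{-1}F=v^{-1}(w^{-1}F)$. The empty word is allowed.

For a vector $z\in\mathbb R^Q$ we put $z(F)=\sum_{x\in F}z(x)$. If $\mu$ is a probability distribution on $Q$, then $\mu w$ denotes its image under $w$, so that $(\mu w)(F)=\mu(w^{-1}F)$.

**Definition 1.** Let $\mu$ be a distribution on $Q$ and let $H$ be a positive integer. A set $F\subseteq Q$ is *$(\mu,H)$-frozen* if
$$|\mu(w^{-1}F)-\mu(F)|<\frac1{2n}\qquad\text{for every word } w \text{ with } |w|\le H.$$
For an integer $1\le k\le n$, the automaton is *$(k,H)$-flexible* if, for every distribution $\mu$, no set $F$ with $0<\mu(F)\le 1/(2k)$ is $(\mu,H)$-frozen.

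Flexibility concerns one set at a time. It says nothing about the direction of the change or about the effect of the word on other sets. The main result of this section is that it nevertheless allows many states to be merged at once.

**Theorem 2.** *Suppose the automaton is $(k,H)$-flexible. For every $S\subseteq Q$ with $|S|\ge 8k$ there is a word $w$ such that*
$$|w|\le \frac{33Hn^3}{k^2}\qquad\text{and}\qquad |Sw|\le \frac{31}{32}|S|.$$

We begin with a lemma which passes from a separate word for each set to one word that affects many sets.

**Lemma 3.** *Let $F$ be a random subset of $Q$, let $Z\subset\mathbb R^Q$ be finite, and let $\varepsilon>0$. Suppose that for every possible value of $F$ there is $z\in Z$ with $|z(F)|\ge\varepsilon$. Then some fixed $z\in Z$ satisfies*
$$\mathbb E\,\min\{z(F)^2,\varepsilon^2\}>\frac{\varepsilon^2}{8n}.$$

*Proof.* Suppose not. Let $N=2n$, and let $F_1,\dots,F_N$ be independent copies of $F$. Choose $z_i\in Z$, depending only on $F_i$, with $|z_i(F_i)|\ge\varepsilon$. Define the $N\times N$ matrix
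$$B_{ij}=\frac{z_i(F_j)}{z_i(F_i)}.$$
Its diagonal entries equal $1$. Its rank is at most $n$, since it is the product of an $N\times n$ matrix and an $n\times N$ matrix.

For $i\ne j$, the vector $z_i$ is independent of $F_j$, so $\mathbb E\min\{B_{ij}^2,1\}\le 1/(8n)$. We may therefore fix an outcome for which
$$\sum_{i\ne j}\min\{B_{ij}^2,1\}\le\frac{N^2}{8n}=\frac N4 .$$

At most $N/4$ off-diagonal entries have $|B_{ij}|\ge1$. For each of them, delete row $i$ and column $i$. The remaining principal submatrix $B'$ has order $N'\ge 3N/4$ and trace $N'$. Its squared Frobenius norm is at most $N'+N/4\le 4N'/3$.

The trace of a real square matrix is at most the sum of its singular values. The Cauchy–Schwarz inequality therefore gives
$$\operatorname{rank}B'\ge\frac{(\operatorname{tr}B')^2}{\|B'\|_F^2}\ge\frac{3N'}4\ge\frac{9n}{8},$$
a contradiction. ∎

We measure the concentration of a distribution $\mu$ by
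$$\Phi(\mu)=\sum_{q\in Q}\psi(\mu(q)),\qquad 
\psi(s)=\begin{cases}s^2,&0\le s\le 1/k,\\ 2s/k-1/k^2,& s\ge 1/k.\end{cases}$$
The function $\psi$ is convex and differentiable, and it satisfies
$$\psi(s)\le\min\{s^2,\,2s/k\}\ \text{ for } s\ge0,\qquad \psi(s)\ge \frac{s}{2k}\ \text{ for } s\ge\frac1{2k}. \tag{1}$$

Put $\varepsilon=1/(2n)$ and $J(s,s')=\psi(s)+\psi(s')-2\psi\big(\tfrac{s+s'}2\big)$. Then $J\ge0$ by convexity, and
$$J(s,s')\ge\tfrac12\min\{(s'-s)^2,\varepsilon^2\}\qquad\text{whenever } s\le\frac1{2k}. \tag{2}$$
Indeed, if $|s'-s|\le\varepsilon$, then $s,s'\le 1/k$ and $J(s,s')=(s'-s)^2/2$. The other case follows because, $\psi'$ being nondecreasing, $J(s,s')$ does not decrease as $s'$ moves away from $s$.

Now define
$$V(t)=\min_{\mu}\ \max_{|w|\le t}\ \Phi(\mu w),$$
where $\mu$ ranges over all distributions on $Q$. This function is nonnegative and nondecreasing. The next lemma bounds its growth from below.

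**Lemma 4.** *Suppose the automaton is $(k,H)$-flexible. If $V(t+H)\le 1/(4k)$, then*
$$V(t+H)-V(t)>\frac{k}{128n^3}.$$

*Proof.* Write $\Delta=V(t+H)-V(t)$. Let $\nu$ range over the probability laws on words of length at most $t$. The function $(\mu,\nu)\mapsto\mathbb E_{u\sim\nu}\Phi(\mu u)$ is continuous on a product of two simplices, convex in $\mu$ and linear in $\nu$. By the minimax theorem [15], the minimum over $\mu$ and the maximum over $\nu$ can be interchanged. Hence there is a random word $u$, of length at most $t$, such that
$$\mathbb E\,\Phi(\mu' u)\ge V(t)\qquad\text{for every distribution }\mu'. \tag{3}$$

Let $\mu$ attain the minimum defining $V(t+H)$, and let $|v|\le H$. Both $\Phi(\mu u)$ and $\Phi(\mu vu)$ are at most $V(t+H)$. Applying (3) to $\mu'=(\mu+\mu v)/2$ gives
$$\mathbb E\sum_{q\in Q}J\big((\mu u)(q),(\mu vu)(q)\big)
=\mathbb E\big[\Phi(\mu u)+\Phi(\mu vu)-2\Phi(\mu'u)\big]\le 2\Delta. \tag{4}$$

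Given $u$, call a state $q$ *light* if $0<(\mu u)(q)\le 1/(2k)$. By (1), the states of mass greater than $1/(2k)$ have total mass at most $2k\,\Phi(\mu u)\le 1/2$. There are therefore at least $k$ light states.

Choose $q$ uniformly among the light states, and put $F=u^{-1}\{q\}$. Let $z_v=\mu v-\mu$, so that $z_v(F)=(\mu vu)(q)-(\mu u)(q)$. By (2) and (4), every word $v$ of length at most $H$ satisfies
$$\mathbb E\,\min\{z_v(F)^2,\varepsilon^2\}\le\frac{4\Delta}{k}.$$

On the other hand, we always have $0<\mu(F)\le1/(2k)$. By flexibility, for each value of $F$ some word $v$ with $|v|\le H$ has $|z_v(F)|\ge\varepsilon$. Lemma 3 now yields $4\Delta/k>\varepsilon^2/(8n)$, which is the claim. ∎

*Proof of Theorem 2.* Let $j=\lceil 32n^3/k^2\rceil\le 33n^3/k^2$. If $V(jH)\le1/(4k)$, then Lemma 4 applies at $t=0,H,\dots,(j-1)H$. It gives $V(jH)>jk/(128n^3)\ge1/(4k)$, a contradiction. Hence $V(jH)>1/(4k)$.

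Let $\mu$ be uniform on $S$, and choose $w$ with $|w|\le jH$ and $\Phi(\mu w)>1/(4k)$. Write $|Sw|=(1-c)|S|$.

The states having exactly one preimage in $S$ contribute at most $1/|S|$ to $\Phi(\mu w)$, by (1). A fiber of size $r\ge2$ lowers the size of the image by $r-1\ge r/2$. The states with several preimages in $S$ therefore have total mass at most $2c$, and by (1) they contribute at most $4c/k$. Thus
$$\frac1{4k}<\frac1{|S|}+\frac{4c}k\le\frac1{8k}+\frac{4c}k,$$
and $c>1/32$. ∎

**Corollary 5.** *A synchronizing $(k,H)$-flexible automaton has a reset word of length*
$$O\Big(\frac{Hn^3}{k^2}+kn^2\Big).$$

*Proof.* The automaton is also $(k',H)$-flexible for every $k\le k'\le n$. Start with $S=Q$. As long as $|S|\ge8k$, apply Theorem 2 with $k'=\lfloor|S|/8\rfloor\ge |S|/16$, and replace $S$ by $Sw$.

Each step costs $O(Hn^3/|S|^2)$ letters. The sizes $|S|$ at which a step is taken decrease geometrically and are at least $8k$, so the total cost is $O(Hn^3/k^2)$.

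Fewer than $8k$ states remain. Any two states can be merged with at most $\binom n2$ letters, because a shortest merging word never repeats an unordered pair. Merging the remaining states one pair at a time costs $O(kn^2)$. ∎

## 3 Sets with no zero rows and at most one zero column

We now consider sets $\mathcal M$ of nonnegative matrices satisfying the following condition.

**Assumption 1.** No matrix of $\mathcal M$ has a zero row, and each has at most one zero column. Moreover, $\mathcal M$ is irreducible: the digraph with an edge $(x,y)$ whenever $A_{xy}>0$ for some $A\in\mathcal M$ is strongly connected.

A *selection* of a matrix $A$ is a map $a:Q\to Q$ with $A_{x,xa}>0$ for every $x$. Let $\Sigma(\mathcal M)$ be the automaton whose letters are all the selections of all the matrices of $\mathcal M$. These letters may have small rank, even though the matrices have at most one zero column.

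By irreducibility, for all $p,q\in Q$ we may fix a word $s_{pq}$ over $\Sigma(\mathcal M)$ with
$$p\,s_{pq}=q,\qquad |s_{pq}|\le n-1.$$

The following observation goes back to [3]; see also [5].

**Lemma 6.** *A set $\mathcal M$ with no zero rows has a positive-column product of length $t$ if and only if $\Sigma(\mathcal M)$ has a reset word of length $t$.*

*Proof.* Replacing each letter of a reset word by a matrix from which it was selected gives a positive-column product.

Conversely, suppose that column $q$ of $A_1\cdots A_t$ is positive. Let $R_i$ be the set of $x$ with $(A_{i+1}\cdots A_t)_{xq}>0$, so that $R_0=Q$ and $R_t=\{q\}$. Each $A_i$ has a selection $a_i$ mapping $R_{i-1}$ into $R_i$. Then $a_1\cdots a_t$ is a reset word. ∎

### 3.1 A counting proof that small sets are not frozen

Put $\ell=\log_2(n+1)$.

**Theorem 7.** *Let $\mathcal M$ be column-primitive and satisfy Assumption 1. Let $k$ be an integer with $16\ell\le k\le n$. Then $\Sigma(\mathcal M)$ is $(k,H)$-flexible for some $H\le 7n^2\sqrt{\ell/k}$.*

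The proof compares two estimates for the number of preimages of a frozen set. We show that this number doubles every $2n$ letters. We also show that half of these preimages can be mapped injectively to sets of small cardinality.

For the next two lemmas, let $\mathcal M$ be as in the theorem, and let $F$ be a $(\mu,L+n)$-frozen set with $\emptyset\ne F\ne Q$. Define
$$\mathcal T_t=\{w^{-1}F:\ |w|\le t\}.$$
These families increase with $t$, and $G\mapsto w^{-1}G$ maps $\mathcal T_t$ into $\mathcal T_{t+|w|}$.

**Lemma 8.** *No member of $\mathcal T_{L+1}$ properly contains another. In particular, $\emptyset,Q\notin\mathcal T_{L+1}$. Moreover, if $t+|w|\le L$, then $G\mapsto w^{-1}G$ is injective on $\mathcal T_t$.*

*Proof.* Suppose that $G\subsetneq G'$ both belong to $\mathcal T_{L+1}$. Choose $q\in G'\setminus G$ and a state $p$ with $\mu(p)\ge1/n$. Then
$$\mu(s_{pq}^{-1}G')-\mu(s_{pq}^{-1}G)=\mu\big(s_{pq}^{-1}(G'\setminus G)\big)\ge\frac1n .$$
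Both preimages on the left belong to $\mathcal T_{L+n}$, so each has mass at distance less than $1/(2n)$ from $\mu(F)$. This is a contradiction. Comparing $\emptyset$ and $Q$ with $F$ gives the second assertion.

For the last assertion, it suffices to show that $G\mapsto a^{-1}G$ is injective on $\mathcal T_L$ for each letter $a$. Let $a$ be a selection of $A$, and let $G\in\mathcal T_L$.

We claim that the support of each row $x$ of $A$ is either contained in $G$ or disjoint from $G$. Otherwise $A$ has two selections which agree outside $x$, one sending $x$ into $G$ and the other sending $x$ outside $G$. The two preimages of $G$ then differ exactly in $x$, contrary to the first assertion.

Now let $y$ index a nonzero column of $A$, and choose $x$ with $A_{xy}>0$. By the claim,
$$y\in G\iff xa\in G\iff x\in a^{-1}G.$$
Thus $a^{-1}G$ determines $G$, except possibly at the index of the one zero column. Two distinct members of $\mathcal T_L$ with the same preimage would therefore differ in exactly one state. One would properly contain the other, which is impossible. ∎

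This is the only place where the bound on the number of zero columns is used. Next we use synchronization to show that these injections are far from being surjective. We say that a set *separates* a pair of states if it contains exactly one of them.

**Lemma 9.** *If $t+2n\le L$, then $|\mathcal T_{t+2n}|\ge2|\mathcal T_t|$.*

*Proof.* A *congruence* is an equivalence relation $\sim$ on $Q$ such that $x\sim y$ implies $xa\sim ya$ for every letter $a$. We first build a strictly increasing chain of congruences $\sim_0,\sim_1,\dots$, starting with equality and ending with the relation that has one class.

Suppose that $\sim_j$ has $n_j\ge2$ classes. The automaton is synchronizing by Lemma 6. Following two inequivalent states along a reset word, we find states $x_j,y_j$ and a letter $a_j$ with
$$x_j\not\sim_j y_j,\qquad x_ja_j\sim_j y_ja_j. \tag{5}$$

Let $E_i$ be the equivalence relation generated by $\sim_j$ and the pairs $(x_jv,y_jv)$ with $|v|<i$. Every letter maps $E_i$-equivalent states to $E_{i+1}$-equivalent states. The number of classes can drop at most $n-1$ times, and $E_0\neq E_1$. Hence $E_i=E_{i+1}$ for some $1\le i\le n-1$. This relation is a congruence, and we take it as $\sim_{j+1}$.

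Among the pairs $(x_jv,y_jv)$ with $|v|<n$, choose $n_j-n_{j+1}$ pairs which, together with $\sim_j$, generate $\sim_{j+1}$ as an equivalence relation. Call them the *edges of level $j$*. Over the whole chain there are $n-1$ edges.

Let $\mathcal T^j_s$ consist of the members of $\mathcal T_s$ that are unions of classes of $\sim_j$. Since $\sim_j$ is a congruence, a preimage of such a union is again such a union.

Each $G\in\mathcal T_t$ is nonempty and proper. There is therefore a level $j$ such that $G$ is a union of classes of $\sim_j$ but not of $\sim_{j+1}$. Then $G$ belongs to $\mathcal T_t^j$ and separates some edge of level $j$.

Fix $s$ with $t+n\le s<t+2n$, and fix an edge $(x_jv,y_jv)$ of level $j$. Lemma 8 gives two injections:

- The map $G\mapsto v^{-1}G$ sends the members of $\mathcal T^j_t$ that separate this edge to members of $\mathcal T^j_{s+1}$ that separate $(x_j,y_j)$.
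- By (5), the map $G\mapsto a_j^{-1}G$ sends all the members of $\mathcal T^j_s$ to members of $\mathcal T^j_{s+1}$ that do not separate $(x_j,y_j)$.

The two images are disjoint. The number of members of $\mathcal T_t^j$ separating the edge is therefore at most
$$|\mathcal T^j_{s+1}|-|\mathcal T^j_s|\le|\mathcal T_{s+1}|-|\mathcal T_s|,$$
where we used $\mathcal T^j_{s+1}\setminus\mathcal T^j_s\subseteq\mathcal T_{s+1}\setminus\mathcal T_s$. Summing over the edges of all levels gives
$$|\mathcal T_t|\le n\big(|\mathcal T_{s+1}|-|\mathcal T_s|\big).$$
Averaging over the $n$ values of $s$, we obtain
$$|\mathcal T_t|\le|\mathcal T_{t+2n}|-|\mathcal T_{t+n}|\le|\mathcal T_{t+2n}|-|\mathcal T_t|. \qquad ∎$$

We turn to the upper estimate. A set of small mass may contain many states, since $\mu$ may be far from uniform. The next lemma shows that if the mass stays small under all short preimages, then a random preimage has few states. Its proof uses only the existence of the words $s_{pq}$.

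**Lemma 10.** *Let $n\ge2$ and $1\le N\le n$. There is a random word $w$, of length at most $nN$, with the following property. If a distribution $\mu$ and a set $G\subseteq Q$ satisfy $\mu(v^{-1}G)\le b$ for every word $v$ of length at most $nN$, then*
$$\mathbb E\,|w^{-1}G|\le\frac{2n^2b}{N}.$$

*Proof.* Let $\sigma=s_{pq}$, where $(p,q)$ is uniform in $Q^2$. Choose $i$ uniformly in $\{0,\dots,N-1\}$, and let $w$ be a product of $i$ independent copies of $\sigma$.

Let $P$ be the stochastic matrix with entries $P_{xy}=\Pr(x\sigma=y)$. Each entry is at least $1/n^2$. We can therefore write
$$P=\frac1nU+\theta R,\qquad\theta=1-\frac1n,$$
where $R$ is stochastic and every row of $U$ is the uniform distribution $\pi$. By induction, every distribution $\lambda$ satisfies
$$\lambda P^i=\frac1n\sum_{h=0}^{i-1}\theta^h\pi R^h+\theta^i\lambda R^i. \tag{6}$$

Put $c_h=\theta^h(\pi R^h)(G)$. The number $(\mu P^N)(G)$ is an average of values $\mu(v^{-1}G)$ with $|v|\le nN$, so it is at most $b$. Taking $\lambda=\mu$ and $i=N$ in (6) gives
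$$\sum_{h=0}^{N-1}c_h\le nb.$$
Taking $\lambda=\pi$ then gives $(\pi P^i)(G)\le b+c_i$ for $i<N$. Consequently,
$$\mathbb E\,|w^{-1}G|=\frac nN\sum_{i=0}^{N-1}(\pi P^i)(G)\le\frac nN\,(Nb+nb)\le\frac{2n^2b}N. \qquad ∎$$

*Proof of Theorem 7.* The hypothesis $16\ell\le k\le n$ implies $n\ge16$ and $\ell\ge4$. Set
$$N=\Big\lceil2n\sqrt{\ell/k}\Big\rceil+1,\qquad L=3nN,\qquad H=L+n.$$
Then $2\le N\le n/2+2\le n$. Since $n\sqrt{\ell/k}\ge\sqrt{n\ell}\ge8$, we also have
$$H\le6n^2\sqrt{\ell/k}+7n\le7n^2\sqrt{\ell/k}.$$

Suppose that some set $F$ with $0<\mu(F)\le1/(2k)$ is $(\mu,H)$-frozen. It is nonempty and proper, so Lemma 9 gives
$$|\mathcal T_{2nN}|\ge2^N. \tag{7}$$

If $G\in\mathcal T_{2nN}$ and $|v|\le nN$, then $\mu(v^{-1}G)<\mu(F)+1/(2n)\le1/k$. Let $w$ be the random word of Lemma 10, and put $r=4n^2/(kN)$. By that lemma and Markov's inequality, each $G\in\mathcal T_{2nN}$ satisfies $|w^{-1}G|\le r$ with probability at least $1/2$.

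We may therefore fix a value of $w$ for which at least half of the members of $\mathcal T_{2nN}$ have a preimage of size at most $r$. These preimages are distinct by Lemma 8. Since $Q$ has at most $(n+1)^r$ subsets of size at most $r$, inequality (7) gives $2^{N-1}\le(n+1)^r$. Taking logarithms,
$$N(N-1)\le\frac{4n^2\ell}{k}\le(N-1)^2,$$
which is impossible. ∎

### 3.2 Bounds on the length of the product

We can now combine the results of the two sections.

**Theorem 11.** *Every column-primitive set of $n\times n$ matrices satisfying Assumption 1 has a positive-column product of length $O(n^{20/7}\log^{1/7}n)$.*

*Proof.* By Lemma 6, the automaton $\Sigma(\mathcal M)$ is synchronizing, and it suffices to bound the length of a reset word. The elementary cubic bound allows us to assume that $n$ is large.

Take $k=\lceil n^{6/7}\ell^{1/7}\rceil$, so that $16\ell\le k\le n$. Theorem 7 and Corollary 5 give a reset word of length
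$$O\Big(\frac{n^5\ell^{1/2}}{k^{5/2}}+kn^2\Big)=O\big(n^{20/7}\ell^{1/7}\big). \qquad ∎$$

For automata, irreducibility is not needed.

**Theorem 12.** *Every synchronizing automaton with $n$ states whose letters all have rank at least $n-1$ has a reset word of length $O(n^{20/7}\log^{1/7}n)$.*

*Proof.* Let $q$ be the state to which some reset word sends $Q$, and let $Q_0$ be the set of states reachable from $q$. Every letter maps $Q_0$ into itself, and $q$ is reachable from every state. The restriction of the automaton to $Q_0$ is therefore strongly connected and synchronizing.

Each letter merges at most one pair of states, so its restriction misses at most one state of $Q_0$. The transition matrices of the restriction thus satisfy Assumption 1. Theorem 11 gives a word of the required length that sends $Q_0$ to a single state.

We precede this word by one that maps $Q$ into $Q_0$. Moving the states into $Q_0$ one at a time takes at most $n(n-1)$ letters. ∎

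**Corollary 13.** *Every primitive set of $n\times n$ matrices in $\mathcal P$ has a positive product of length $O(n^{20/7}\log^{1/7}n)$.*

*Proof.* Both the set and the set of its transposes are column-primitive and satisfy Assumption 1. By Theorem 11, there are products $B_1$ and $B_2$ of the stated length such that $B_1$ has a positive column $i$ and $B_2$ has a positive row $j$. As in [3], choose a product $C$ of length less than $n$ with $C_{ij}>0$. Then $B_1CB_2$ is positive. ∎

We expect a weaker form of Theorem 7 to hold with no restriction on the letters.

**Conjecture 14.** There are constants $0<c<1$ and $C>0$ such that, for every $1\le k\le n$, every strongly connected synchronizing automaton with $n$ states is $(k,H)$-flexible for some $H\le Cn^{2-c}(n/k)^C$.

Take $k=\lceil n^{1-c/(C+3)}\rceil$ in Corollary 5, and use the reduction to $Q_0$ from the proof of Theorem 12. The conjecture would then give a reset word of length $O(n^{3-c/(C+3)})$ for every synchronizing automaton.

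We finish with two examples. The first shows where our proof stops, and the second shows how much room remains.

**Example 1.** Lemma 8, whose proof does not use synchronization, fails when two zero columns are allowed. Let $Q=\mathbb Z/4\mathbb Z$, and let $b$ be the map $x\mapsto x+1$. Let $a$ send $0,1$ to $0$ and send $2,3$ to $2$.

The preimages of $\{0,1\}$ are the four pairs $\{x,x+1\}$. Hence $\{0,1\}$ is frozen for the uniform distribution and every $H$. Nevertheless, $a^{-1}\{0,1\}=a^{-1}\{3,0\}$. This automaton is not synchronizing, so it does not contradict Conjecture 14. It shows that being frozen does not by itself force injectivity.

**Example 2.** Černý's automaton has two letters. One is an $n$-cycle. The other sends $n$ to $1$ and fixes all the remaining states. Its matrices satisfy Assumption 1, and its shortest reset word has length $(n-1)^2$ [4].

**Corollary 15.** *In each of Theorems 11 and 12, the best possible exponent of $n$ lies between $2$ and $20/7$.*
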